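\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Time Delay Estimation at the Known-Delay Rate:
Stable Sampling of a Union of Subspaces}
\author{Claude}
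\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multipath medium is often identified from its response to a train
of known pulses. With $K$ paths and pulse period $T$, the received
signal can be sampled at rate $K/T$ if the delays are known. For
unknown delays, Gedalyahu and Eldar obtained perfect recovery at rate
$2K/T$, which is minimal for uniformly sampled filter banks. In this
paper we show that the factor of two can be removed. Under the same
condition on the pulse, a fixed filter bank that takes
$KN+O(\log^2N)$ samples in any $N$ periods recovers every signal in
the model, with an error that is linear in the noise level. No
separation of the delays and no rank condition on the gains is
required. The reconstruction consists of a least squares problem in
$K^2$ unknowns followed by ESPRIT. For arbitrary filters and
nonuniform sampling times, we prove that the rate $K/T$ is necessary
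for stability at even one signal, and that $2K/T$ is the rate needed
for a stability constant common to all signals. At rate
$(1+\theta)K/T$, the best noise amplification that a random design
can guarantee for each signal is of order $\theta^{-1/2}$ for fixed
$K$. Finally, the threshold $K/T$ applies to every pulse with bounded
spectrum for which stable recovery is possible at any rate.
\end{abstract}

\section{Introduction}

In radar, sonar and wireless communication, a receiver observes
several delayed and attenuated copies of a known waveform, and must
infer the propagation paths from them. When pulses are sent every $T$
seconds through $K$ paths with fixed delays and time-varying gains,
each period brings $K$ new unknowns. The delays add only $K$ real
numbers over the entire observation. In this paper we ask how much
these few extra parameters cost in sampling rate.

Subspace methods have long been used to resolve overlapping echoes
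\cite{BSK85,RK89}. The sampling problem was formulated by Gedalyahu
and Eldar \cite{GE10}. They assume that the spectrum of the pulse is
bounded above and below on a working band, and use $p$ filters, each
sampled at rate $1/T$. They prove perfect recovery when $p>2K-r$,
where $r\geq1$ is the rank of a correlation matrix of the gains. This
gives rate $(K+1)/T$ for signals of full rank, and rate $2K/T$ for
all signals. The latter matches a lower bound of Lu and Do
\cite{LD08} for unions of shift-invariant (SI) subspaces, and is
twice the rate needed for known delays.

Later work provided other architectures with the same channel count
\cite{GTE11}, Cram\'er--Rao bounds \cite{BME12}, and increasingly
precise noise bounds for ESPRIT \cite{LZGL22,HL26}. To our knowledge,
$2K/T$ has remained the lowest rate at which stable recovery of all
signals is guaranteed. However, the bound of \cite{LD08} concerns
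channels that are sampled on a common uniform grid.

Our main result, Theorem~\ref{thm:main}, halves this rate without any
new assumption on the pulse, the delays or the gains. We keep $K$
uniform channels, and replace the other $K$ by a single channel
sampled on a set of density zero. The scheme is linear, deterministic
and nonadaptive. Every signal is recovered exactly, and its error in
noise is at most a constant times the noise level.

The constant depends on the signal. Theorem~\ref{thm:lower} shows
that this is unavoidable at every rate below $2K/T$, and that below
$K/T$ no signal has a finite constant. Thus $K/T$ is the exact
minimal rate for stable recovery. Theorem~\ref{thm:pulse} extends the
threshold to pulses that violate the condition of \cite{GE10}.
Theorem~\ref{thm:excess} gives explicit constants when a small excess
rate is allowed, one of which is independent of $K$.

We rely on the existence of sparse complete systems of translates, a
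subject that goes back to Landau \cite{L64} and Olevskii
\cite{O97}. Such systems give uniqueness at arbitrarily low rates,
but by Theorem~\ref{thm:lower} they give no stability by themselves.
Our starting observation is that the $K$ uniform channels confine the
unobserved part of the signal to a space of dimension at most $K^2$,
which the receiver can compute. On that space, uniqueness implies
stability.

Section~\ref{sec:model} sets up the problem. The scheme is built in
Section~\ref{sec:scheme} and the recovery method in
Section~\ref{sec:recovery}. Section~\ref{sec:rate} contains the lower
bounds, general pulses and excess rates. Connections with other
sampling problems appear in Section~\ref{sec:related}, and
Section~\ref{sec:app} treats transmissions that have a starting time.

\section{Signal Model and Problem Formulation}\label{sec:model}

\subsection{Notations and definitions}

Time is measured in units of the period, so that $T=1$ in all
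formulas. We restore $T$ when quoting rates. The Fourier transform is
$X(\omega)=\int x(t)e^{-j\omega t}dt$. The space
$\cH=L_2([0,2\pi),d\omega/2\pi)$ is identified with $\ell_2$ through
$f(\omega)=\sum_nf[n]e^{-j\omega n}$. A constant matrix acts on
vectors with entries in $\cH$ by forming linear combinations of the
entries. We write $\|\cdot\|$ for Hilbert space and operator norms,
and $\|\cdot\|_F$ for the Frobenius (Hilbert--Schmidt) norm. A set of
real numbers is separated if the distances between its points are
bounded away from zero. We will use the elementary inequality
\begin{equation}\label{eq:sob}
\sum_{k\in\ZZ}\sup_{t\in[k,k+1]}|y(t)|^2
\leq2\left(\|y\|^2+\|y'\|^2\right).
\end{equation}

\subsection{Signal model}

As in \cite{GE10}, the received signal is
\begin{equation}\label{eq:x}
x(t)=\sum_{k=1}^K\sum_{n\in\ZZ}a_k[n]g(t-t_k-n).
\end{equation}
The pulse $g$ is known. The set $\tau=\{t_k\}$ consists of $K$
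distinct unknown delays in $[0,1)$, and the gains $a_k\in\ell_2$ are
arbitrary. A path is active if $a_k\neq0$.

The working band is $\cF=[2\pi\gamma,2\pi(\gamma+M))$, with integers
$\gamma$ and $M\geq2K$. It consists of $M$ slices, parametrized by
$\omega_m=\omega+2\pi(m+\gamma)$ for $\omega\in[0,2\pi)$ and
$0\leq m<M$. The model enters only through its frequency domain form
\begin{equation}\label{eq:d}
X(\omega_m)=G(\omega_m)d_m(\omega),\qquad
d_m=\sum_{k=1}^Kz_k^mb_k,
\end{equation}
where $z_k=e^{-j2\pi t_k}$ and
\begin{equation}\label{eq:b}
b_k(\omega)=e^{-j(\omega+2\pi\gamma)t_k}\sum_na_k[n]e^{-j\omega n}.
\end{equation}
The vector $\bd=(d_0,\ldots,d_{M-1})\in\cH^M$ determines the active
delays and their gains, as recalled in Section~\ref{sub:esprit}. We
therefore refer to $\bd$ as the signal.

Let $\mathbf{n}(t)=(e^{-j2\pi mt})_{0\leq m<M}$, and let $E_\tau$ be
the span of the $K$ vectors $\mathbf{n}(t_k)$. For a subspace
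$E\subset\CC^M$, let $\cA_E$ consist of the $\bff\in\cH^M$ with
$\bff[n]\in E$ for all $n$. The set of signals is the union of
subspaces
\[
\cU=\bigcup_\tau\cA_{E_\tau}.
\]

We always assume that $G$ is bounded on $\cF$. Except in
Sections~\ref{sub:lower} and \ref{sub:pulse}, we take $M=2K$ and
adopt the condition of \cite{GE10},
\begin{equation}\label{eq:G}
0<g_0\leq|G(\omega)|\leq g_1<\infty\quad\text{a.e. on }\cF.
\end{equation}
In this case $\|\bd\|$ is equivalent to the $L_2$ norm of the part of
$x$ in the working band.

\subsection{Sampling rate and stability}

A \emph{sampling system} has finitely many channels. Channel $\ell$
consists of a bounded frequency response $S_\ell^*$ supported on
$\cF$ and a separated set of times $\Lambda_\ell$. Its samples are
\begin{equation}\label{eq:c}
c_\ell(\lambda)=\frac1{2\pi}\int_\cF
X(\omega)S_\ell^*(\omega)e^{j\omega\lambda}d\omega,
\quad\lambda\in\Lambda_\ell.
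\end{equation}
The first equation in \eqref{eq:d}, together with \eqref{eq:c},
defines a linear map $\Phi$ from $\cH^M$ to the samples. It is
bounded into $\ell_2$ by \eqref{eq:sob}.

Let $\nu(I)$ count the samples taken by all channels in an interval
$I$. The upper and lower rates are
\[
\rho^+=\limsup_{N\to\infty}\sup_{|I|=N}\frac{\nu(I)}N,\quad
\rho^-=\liminf_{N\to\infty}\inf_{|I|=N}\frac{\nu(I)}N.
\]
When they agree we speak of the rate of the system.

The noise gain of $\Phi$ at $\bd\in\cU$ is
\begin{equation}\label{eq:C}
C(\bd)=\sup_{\bd'\in\cU,\ \bd'\neq\bd}
\frac{\|\bd-\bd'\|}{\|\Phi\bd-\Phi\bd'\|}\in(0,\infty].
\end{equation}
If the samples of $\bd$ are perturbed by noise of norm at most
$\eta$, then any signal that fits the data to within $\eta$ is within
$2C(\bd)\eta$ of $\bd$. The supremum in \eqref{eq:C} runs over the
whole union, including delays that are arbitrarily close together.

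We call $\Phi$ \emph{stable} if $C(\bd)<\infty$ for every $\bd\in\cU$,
and \emph{uniformly stable} if $C$ is bounded on $\cU$. The same terms
apply to any bounded operator on $\cH^M$. On a single subspace, both
notions reduce to the usual lower frame bound. Our problem is to find
the least rate of a stable system.

\section{Sampling Scheme}\label{sec:scheme}

\subsection{Known delays}

Split $\bd$ into $\bu=(d_0,\ldots,d_{K-1})$ and
$\bv=(d_K,\ldots,d_{2K-1})$. For $0\leq m<K$, let $S_m^*=1/G$ on the
$m$th slice and zero elsewhere, and sample on $\ZZ$. The output is
the sequence $d_m[n]$. These $K$ \emph{main channels} therefore
deliver $\bu$ at rate $K/T$. If the delays are known, $\bv$ follows
from $\bu$ by linear prediction. We need a bound on the predictor
that does not depend on the delays.

\begin{prop}\label{prop:H}
For every $\tau$ there is a $K\times K$ matrix $\bH_\tau$ such that
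$\bv=\bH_\tau\bu$ for all $\bd\in\cA_{E_\tau}$, and
$\|\bH_\tau\|_F\leq\kappa:=9^K$.
\end{prop}

\begin{IEEEproof}
Let $R_m(z)$ be the remainder of $z^m$ on division by
$\prod_k(z-z_k)$. Since $R_m(z_k)=z_k^m$, we may take the coefficient
vectors of $R_K,\ldots,R_{2K-1}$ as the rows of $\bH_\tau$. For
$m\geq K$, Newton's interpolation formula gives
\[
R_m(z)=\sum_{i=0}^{K-1}h_{m-i}(z_1,\ldots,z_{i+1})
\prod_{k=1}^i(z-z_k),
\]
where $h_{m-i}$ is the sum of all $\binom mi$ monomials of degree
$m-i$ in its arguments. As $|z_k|=1$, the absolute values of the
coefficients of $R_m$ sum to at most $\sum_i\binom mi2^i\leq3^m$.
Hence $\|\bH_\tau\|_F^2\leq\sum_{m=K}^{2K-1}9^m\leq9^{2K}$.
\end{IEEEproof}

\subsection{Unknown delays}\label{sub:aux}

Let $\cJ$ be a union of consecutive slices, $w$ a bounded function on
$\cJ$, and $\Lambda$ a separated set. We call the channel
$(w,\Lambda)$ \emph{complete} on $\cJ$ if the map
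\begin{equation}\label{eq:Psi}
\Psi V=\Big(\frac1{2\pi}\int_\cJ V(\omega)w(\omega)
e^{j\omega\lambda}d\omega\Big)_{\lambda\in\Lambda}
\end{equation}
is injective on $L_2(\cJ)$.

Our scheme adds one \emph{auxiliary channel} to the main channels.
Let $\cJ$ be the upper half of $\cF$, choose $(w,\Lambda)$ complete
on $\cJ$, and use the filter $S^*=w/G$ on $\cJ$. Identifying $\bv$
with the function $V(\omega_m)=d_m(\omega)$ on $\cJ$, we obtain
\begin{equation}\label{eq:scheme}
\Phi\bd=(\bu,\Psi\bv).
\end{equation}
We scale $w$ so that $\|\Psi\|\leq1$.

To find a complete channel of rate zero we use a result of Olevskii
and of Nitzan and Olevskii \cite{NO09}. It is also the case $p=2$ of
\cite[Theorem~2.1]{LT25}.

\begin{prop}[\cite{NO09,LT25}]\label{prop:NO}
For every positive sequence $\epsilon_n\to0$ there are
$s\in L_2(\mathbb{R})$ and positive numbers $\lambda_n$, $n\geq1$,
with $\lambda_{n+1}/\lambda_n>1+\epsilon_n$, such that the translates
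$s(t-\lambda_n)$ span a dense subspace of $L_2(\mathbb{R})$.
\end{prop}

The Fourier transform $\hat s$ of such a function is nonzero a.e. Put
$w=\min(|\hat s|,1)$ and $\Lambda=\{\lambda_n\}$. If $\Psi V=0$, then
$Vw/\hat s^*$, extended by zero, is in $L_2$ and is orthogonal to
every $\hat s(\omega)e^{-j\omega\lambda_n}$. Thus $V=0$.

Now take $\epsilon_n=n^{-1/2}$. Since $\log(1+t)\geq t/2$ on $[0,1]$,
we have $\lambda_n\geq\lambda_1e^{\sqrt n-1}$, and so
\[
\lambda_{n+1}-\lambda_n>\lambda_1e^{\sqrt n-1}/\sqrt n.
\]
In particular $\Lambda$ is separated. If $\lambda_n$ and
$\lambda_{n+1}$ lie in a common interval of length $N\geq2$, then
$n=O(\log^2N)$. We have proved the following.

\begin{prop}\label{prop:zero}
On every $\cJ$ there is a complete channel that takes $O(\log^2N)$
samples in any interval of length $N\geq2$.
\end{prop}

\subsection{An explicit filter}

The filter above has no closed form. If an arbitrarily small positive
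rate is acceptable, an elementary one can be used. The mechanism is
that of \cite{L64,U01,OU04}, and we include the short argument.

\begin{example}\label{ex:explicit}
For an integer $L\geq1$, let
\[
w(\omega)=e^{-1/|\sin(L\omega/2)|},\qquad
\lambda_n=nL+2^{-|n|-1},\quad n\in\ZZ.
\]
This channel has rate $1/(LT)$. To see that it is complete, suppose
that the inverse Fourier transform $y$ of $Vw$ vanishes at every
$\lambda_n$. The function $y$ is entire, and each of its derivatives
is bounded on the real line.

Let $k\geq0$, and assume that $y^{(i)}$ vanishes on $L\ZZ$ for all
$i<k$. Taylor's formula at $nL$ gives
$|y^{(k)}(nL)|\leq\|y^{(k+1)}\|_\infty2^{-|n|}$. Up to a constant
factor, the values $y^{(k)}(nL)$ are the Fourier coefficients of the
$2\pi/L$-periodization $F$ of $(j\omega)^kVw$. Hence $F$ agrees a.e.
with a real analytic function. Since $w$ is $2\pi/L$-periodic, $F$ is
the product of $w$ and a locally square integrable function. Thus
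$\int_{-\delta}^\delta|F|^2$ tends to zero faster than any power of
$\delta$, which forces $F=0$. By induction all derivatives of $y$
vanish on $L\ZZ$. Therefore $y=0$ and $V=0$.
\end{example}

\section{Recovery of the Unknown Delays}\label{sec:recovery}

\subsection{Perfect recovery of the missing slices}

Let $\cW\subset\cH$ be the span of $d_0,\ldots,d_{K-1}$, and let
$r\leq K$ be its dimension. The receiver knows $\cW$ from the main
channels. By Proposition~\ref{prop:H}, $\bv$ lies in $\cW^K$, a space
of dimension $Kr$. Since $\Psi$ is injective,
\begin{equation}\label{eq:sigma}
\sigma:=\min\{\|\Psi\bff\|:\bff\in\cW^K,\ \|\bff\|=1\}>0.
\end{equation}
If $\bd=0$ we set $\sigma=\infty$.

It follows that $\bv$ is the only element of $\cW^K$ that agrees with
the auxiliary samples. Moreover, these samples, viewed as linear
functionals, span the dual of $\cW^K$. Some $Kr$ of them form a basis
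of the dual, and the receiver can select them by testing linear
independence. Thus $\bv$ is found from a square linear system of size
$Kr\leq K^2$.

\subsection{Recovery in the presence of noise}

Suppose that we observe $\tilde\bu=\bu+\be_1$ and
$\tilde\bc=\Psi\bv+\be_2$. We solve the convex problem
\begin{equation}\label{eq:LS}
\hat\bH\in\arg\min_{\|\bH\|_F\leq\kappa}
\|\tilde\bc-\Psi\bH\tilde\bu\|
\end{equation}
in $K^2$ unknowns, and set $\hat\bd=(\tilde\bu,\hat\bH\tilde\bu)$.
Neither $r$ nor the noise level has to be known.

\begin{prop}\label{prop:noise}
Let $\Psi$ be any injective linear map on $\cH^K$ with
$\|\Psi\|\leq1$. For every $\bd\in\cU$ and every $\eta\geq0$, if
$\|\be_1\|,\|\be_2\|\leq\eta$, then each minimizer in \eqref{eq:LS}
satisfies
\begin{equation}\label{eq:err}
\|\hat\bd-\bd\|\leq(1+\kappa)(1+2/\sigma)\,\eta.
\end{equation}
In addition, the map \eqref{eq:scheme} has
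$C(\bd)\leq(1+\kappa)(1+2/\sigma)$.
\end{prop}

\begin{IEEEproof}
For any feasible $\bH$,
\[
\tilde\bc-\Psi\bH\tilde\bu
=\Psi(\bH_\tau-\bH)\bu+(\be_2-\Psi\bH\be_1),
\]
and the last term has norm at most $(1+\kappa)\eta$. The matrix
$\bH_\tau$ is feasible, so the minimum in \eqref{eq:LS} is at most
$(1+\kappa)\eta$. Consequently
\[
\|\Psi(\bH_\tau-\hat\bH)\bu\|\leq2(1+\kappa)\eta.
\]
The vector $(\bH_\tau-\hat\bH)\bu$ belongs to $\cW^K$. By
\eqref{eq:sigma} its norm is at most $2(1+\kappa)\eta/\sigma$. Now
\eqref{eq:err} follows from
\[
\hat\bd-\bd=\big(\be_1,\ \hat\bH\be_1+(\hat\bH-\bH_\tau)\bu\big).
\]

For the last claim, let $\bd'\in\cA_{E_{\tau'}}$ and regard
$\Phi\bd'$ as noisy samples of $\bd$, with
$\eta=\|\Phi\bd-\Phi\bd'\|$. Then $\bH_{\tau'}$ has zero residual in
\eqref{eq:LS}, and the corresponding estimate is $\bd'$.
\end{IEEEproof}

The proof uses injectivity only on $\cW^K$. It therefore applies to
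any finite set of auxiliary samples for which $\sigma>0$.

\subsection{Recovering the delays and gains}\label{sub:esprit}

With $\bd$ available, we proceed as in \cite{GE10} and apply ESPRIT
\cite{RK89} with spatial smoothing \cite{SWK85}. Let $K_0\leq K$ be
the number of active paths, and form the matrix
\[
\mathbf{R}_{mm'}=\sum_{i=0}^{K-1}\langle d_{i+m},d_{i+m'}\rangle,
\quad0\leq m,m'\leq K.
\]
By \eqref{eq:d}, $\mathbf{R}=\mathbf{N}\mathbf{B}\mathbf{N}^H$. Here
$\mathbf{N}=(z_k^m)$ is the $(K+1)\times K_0$ Vandermonde matrix of
the active paths, and $\mathbf{B}$ is the Gram matrix of the vectors
$(z_k^ib_k)_{0\leq i<K}$. These vectors are independent, because
$\sum_k\alpha_kz_k^ib_k=0$ for $0\leq i<K$ implies $\alpha_kb_k=0$
for all $k$. Hence $\mathbf{R}$ has rank $K_0$ and the same range as
$\mathbf{N}$.

Let the columns of $\mathbf{E}$ be a basis of this range. Removing
its last row gives $\mathbf{E}_\downarrow$, and removing its first
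row gives $\mathbf{E}_\uparrow$. The matrix $\mathbf{E}_\downarrow$
has full column rank, and
$\mathbf{E}_\downarrow^\dagger\mathbf{E}_\uparrow$ is similar to
$\mathrm{diag}(z_k)$. This yields the delays. The gains follow by
solving \eqref{eq:d} for $b_k$ by least squares and inverting
\eqref{eq:b}.

In noise we assume that $K_0$ is known, and use the $K_0$ dominant
eigenvectors of the matrix formed from $\hat\bd$. Each step is then
Lipschitz near $\bd$. Indeed, $\mathbf{R}$ is quadratic in $\bd$, and
its dominant eigenspace varies smoothly because of the spectral gap.
The pseudo-inverse is smooth at matrices of full column rank. The
eigenvalues $z_k$ are simple, and the computed eigenvalues do not
depend on the choice of basis. Finally, the multiplier in
\eqref{eq:b} is Lipschitz in $t_k$, uniformly in $\omega$. Here an
estimated delay is represented by the real number closest to $t_k$
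modulo one period. This matters only when $t_k=0$, where another
representative would reindex the gain sequence.

Combining these facts with Propositions~\ref{prop:zero} and
\ref{prop:noise} gives our main result.

\begin{thm}\label{thm:main}
Let $g$ satisfy \eqref{eq:G} with $M=2K$. There is a sampling system,
depending only on $g$, $K$ and $\cF$, with the following properties.
\begin{enumerate}
\item It takes $KN+O(\log^2N)$ samples in any $N\geq2$ consecutive
periods. In particular, its rate is $K/T$.
\item For every signal \eqref{eq:x}, the active delays and their
gains are recovered exactly from the main channels and at most $K^2$
of the auxiliary samples, which are selected using the main channels.
\item It is stable. The estimate \eqref{eq:LS} satisfies
\eqref{eq:err} for every signal and every noise level $\eta$.
\item For each signal, if the number of active paths is known, then
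the errors in the delays and the $\ell_2$ errors in the gains are
$O(\eta)$ as $\eta\to0$.
\end{enumerate}
With the channel of Example~\ref{ex:explicit}, properties 2)--4) hold
at rate $(K+1/L)/T$.
\end{thm}

\section{The Minimal Sampling Rate}\label{sec:rate}

\subsection{Necessary conditions}\label{sub:lower}

We now allow any $M\geq2K$ and any $G$ that is bounded on $\cF$. To
remove the effect of scaling the filters, define the condition number
$\chi(\bd)=\|\Phi\|C(\bd)\geq1$, with $\chi(\bd)=\infty$ whenever
$C(\bd)=\infty$. In a random sampling system, the filters and times
are drawn independently of the signal, and each $\chi(\bd)$ is
assumed to be measurable. The proof below is a trace form of Landau's
density argument \cite{L67}.

\begin{thm}\label{thm:lower}
The following hold for all sampling systems.
\begin{enumerate}
\item If $C(\bd)<\infty$ for some $\bd\in\cU$, then $\rho^-\geq K/T$.
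\item If the system is uniformly stable, then $\rho^-\geq2K/T$.
\item Let $\theta>0$. If a random system has
$\rho^+\leq(1+\theta)K/T$ almost surely, then there is a fixed signal
$\bd$, with one active path, such that
$\chi(\bd)\geq\frac12\theta^{-1/2}$ with probability at least $1/2$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Let $I=[n_0,n_0+N)$ with integer endpoints. Let $\Pi$ be the
projection of $\cH^M$ onto the time indices in $I$, and let $\Pi'$ be
the projection onto the samples taken in $I$. We first show that
$\Delta=\Phi\Pi-\Pi'\Phi$ satisfies
\begin{equation}\label{eq:comm}
\|\Delta\|_F^2=o(N),\quad\text{uniformly in }n_0.
\end{equation}
The samples of $\bff\in\cH^M$ are
\[
c_\ell(\lambda)=\sum_{m,n}f_m[n]\phi_{\ell m}(\lambda-n),
\]
where $\phi_{\ell m}$ is the inverse Fourier transform of $GS_\ell^*$
restricted to the $m$th slice. By \eqref{eq:sob}, the numbers
$\beta_k=\max_{\ell,m}\sup_{[k,k+1]}|\phi_{\ell m}|$ are square
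summable. An entry of $\Delta$ can be nonzero only if exactly one of
$n$ and $\lfloor\lambda\rfloor$ lies in $I$. For a given difference
$k=\lfloor\lambda\rfloor-n$, this happens for $2\min(|k|,N)$ values
of $n$. The number of samples in a unit interval is bounded, so
$\|\Delta\|_F^2$ is at most a constant times
$\sum_k\min(|k|,N)\beta_k^2$. Dominated convergence gives
\eqref{eq:comm}.

Next suppose that $\|\Phi\bff\|\geq\alpha\|\bff\|$ on $\cA_E$, where
$\alpha>0$ and $\dim E=D$. Let $\Gamma$ be the orthogonal projection
onto $\Phi\Pi\cA_E$, a space of dimension $DN$. We can write
$\Gamma=\Phi\Pi Z$ with $\|Z\|\leq1/\alpha$. Then
$(1-\Pi')\Gamma=(1-\Pi')\Delta Z$, and \eqref{eq:comm} gives
$\|\Pi'\Gamma\|_F^2=DN-o(N)$. Since $\|\Pi'\|_F^2=\nu(I)$,
\begin{equation}\label{eq:trace}
\|(1-\Gamma)\Pi'\|_F^2=\nu(I)-DN+o(N).
\end{equation}
The left side is nonnegative, so $\rho^-\geq D$.

If $C(\bd)<\infty$, take $\bd'=\mu\bff$ in \eqref{eq:C} and let
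$\mu\to\infty$. This gives
\begin{equation}\label{eq:scale}
\|\bff\|\leq C(\bd)\|\Phi\bff\|\quad\text{for all }\bff\in\cU.
\end{equation}
Part 1) follows with $E=E_\tau$. A uniformly stable system is bounded
below on $\cA_E$ for $E=E_\tau+E_{\tau'}$. When $\tau$ and $\tau'$
are disjoint this space has dimension $2K$, which proves 2).

For 3), take $\tau=\{0,1/M,\ldots,(K-1)/M\}$, $E=E_\tau$ and
$I=[0,N)$. With $\delta_n$ the unit impulse at $n$, consider the $KN$
signals
\[
\bd_{i,n}=M^{-1/2}\mathbf{n}(i/M)\delta_n,\quad
K\leq i<2K,\quad0\leq n<N.
\]
They are orthonormal, lie in the range of $\Pi$, and are orthogonal
to $\cA_E$. Let $m_N\in[0,1]$ be the average of
$\chi(\bd_{i,n})^{-2}$ over these signals.

Fix a realization of the system. If $\Phi$ is not bounded below on
$\cA_E$, then $m_N=0$ by \eqref{eq:scale}. Otherwise there is
$\bd'\in\cA_E$ with $\Phi\bd'=\Gamma\Phi\bd_{i,n}$. Since
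$\|\bd_{i,n}-\bd'\|\geq1$, we get
$C(\bd_{i,n})^{-1}\leq\|(1-\Gamma)\Phi\bd_{i,n}\|$. Using
$\Phi\Pi=\Pi'\Phi+\Delta$, \eqref{eq:comm}, \eqref{eq:trace} and
$\nu(I)=O(N)$, we obtain
\begin{align*}
\sum_{i,n}C(\bd_{i,n})^{-2}&\leq\|(1-\Gamma)\Phi\Pi\|_F^2\\
&\leq\|\Phi\|^2\big(\nu(I)-KN\big)+o(N).
\end{align*}
Thus $\limsup m_N\leq\theta$ almost surely. Fatou's lemma, applied to
$1-m_N$, gives $\limsup\mathbb{E}\,m_N\leq\theta$. Hence
$\mathbb{E}\,\chi(\bd_{i,n})^{-2}\leq2\theta$ for some $i$ and $n$,
and Markov's inequality completes the proof.
\end{IEEEproof}

Under \eqref{eq:G}, the first bound is attained by
Theorem~\ref{thm:main}. The second is attained by the scheme of
\cite{GE10}, which measures all of $\bd$.

\subsection{General pulses}\label{sub:pulse}

Condition \eqref{eq:G} fails for pulses with spectral zeros in the
working band. To treat them, we show that a complete channel turns a
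sampler for known subspaces into a sampler for their union. We state
this for an arbitrary family of subspaces.

\begin{prop}\label{prop:transfer}
Let $\cU$ be the union of $\cA_E$ over any family of $K$-dimensional
subspaces $E\subset\CC^M$. Let $Q$ be a bounded operator from $\cH^M$
to a Hilbert space, and assume that $Q$ is injective or is stable on
$\cU$. Let $\Phi_0$ and $\Psi$ be bounded operators on that space,
such that $\Psi$ is injective and, for some $\alpha>0$,
\begin{equation}\label{eq:known}
\|\Phi_0Q\bff\|\geq\alpha\|\bff\|\quad\text{for all }\bff\in\cU.
\end{equation}
Then $\Phi=(\Phi_0Q,\Psi Q)$ is stable on $\cU$.
\end{prop}

\begin{IEEEproof}
Suppose that $C(\bd)=\infty$. Then there are $\bd_n\in\cA_{E_n}$ for
which the unit vectors $\bh_n=(\bd_n-\bd)/\|\bd_n-\bd\|$ satisfy
$\Phi\bh_n\to0$. Let $\bP_n$ be the orthogonal projection of $\CC^M$
onto $E_n$. Along a subsequence, $\bP_n\to\bP$ and $\bh_n$ converges
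weakly to some $\bh$. We have $\Psi Q\bh=0$, and therefore $Q\bh=0$.

Let $\cW$ be the span of the entries of $\bd$. The vector
$(\bI-\bP_n)\bh_n$ is a multiple of $(\bI-\bP_n)\bd$, so it lies in
the finite-dimensional space $\cW^M$. It converges weakly to
$(\bI-\bP)\bh$, and hence also in norm. Thus
\[
(\bI-\bP_n)(\bh_n-\bh)\to0.
\]
Since $\Phi_0Q(\bh_n-\bh)\to0$, it follows that
$\Phi_0Q\bP_n(\bh_n-\bh)\to0$. But $\bP_n(\bh_n-\bh)\in\cU$, so this
vector tends to zero by \eqref{eq:known}. We conclude that
$\bh_n\to\bh$ in norm.

Now $\|\bh\|=1$ and $Q\bh=0$, so $Q$ is not injective. Also
$Q\bh_n\to0$, so $Q$ is not stable. This contradicts the assumption.
\end{IEEEproof}

We return to the delay model, and let $Q$ map $\bd$ to the
restriction of $X$ to $\cF$. In terms of slices, $Q$ is
multiplication by $\mathbf{G}(\omega)=\mathrm{diag}(G(\omega_m))$.

\begin{thm}\label{thm:pulse}
Let $M\geq2K$ and let $G$ be bounded on $\cF$. The following are
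equivalent.
\begin{enumerate}
\item There is a stable sampling system.
\item For every $\epsilon>0$ there is a stable sampling system of
rate at most $(K+\epsilon)/T$.
\end{enumerate}
If $G\neq0$ a.e. on $\cF$, as for every nonzero time-limited pulse,
then both are equivalent to the existence of $\alpha>0$ with
\begin{equation}\label{eq:Q}
\|Q\bff\|\geq\alpha\|\bff\|\quad\text{for all }\bff\in\cU.
\end{equation}
\end{thm}

\begin{IEEEproof}
Every sampling system is $Q$ followed by a bounded operator. Hence 1)
implies that $Q$ is stable, and stability at $\bd=0$ is \eqref{eq:Q}.
If $G\neq0$ a.e., then $Q$ is injective. By
Propositions~\ref{prop:zero} and \ref{prop:transfer}, all the claims
follow once we construct, from \eqref{eq:Q} and for each integer
$L\geq1$, a system of rate $K+K/L$ that satisfies \eqref{eq:known}.

For $\bt\in[0,1]^K$, with repetitions allowed, let $\mathbf{Y}(\bt)$
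be the $M\times K$ matrix whose rows are the coefficient vectors of
the remainders $R_0,\ldots,R_{M-1}$. It is smooth in $\bt$ and its
top block is the identity. For distinct delays its range is $E_\tau$.
Apply \eqref{eq:Q} to scalar functions times $\mathbf{Y}(\bt)\by$,
for a countable dense set of pairs $(\bt,\by)$ with distinct delays.
By continuity, for a.e. $\omega$ the matrix
$\mathbf{D}=\mathbf{G}(\omega)$ satisfies
\begin{equation}\label{eq:fiber}
\|\mathbf{D}\mathbf{Y}(\bt)\by\|\geq\alpha\|\by\|
\quad\text{for all }\bt\in[0,1]^K,\ \by\in\CC^K.
\end{equation}
Let $\mathcal{G}$ be the compact set of diagonal matrices that
satisfy \eqref{eq:fiber} and have norm at most $\sup_\cF|G|$.

Put $p=KL+K$. Given
$(\mathbf{D}_0,\ldots,\mathbf{D}_{L-1})\in\mathcal{G}^L$, consider
\[
\Sigma=\Big\{\big(\mathbf{D}_l\mathbf{Y}(\bt)\by_l\big)_{l}:
\bt\in[0,1]^K,\ \sum_l\|\by_l\|^2=1\Big\}.
\]
This is a compact subset of $\CC^{ML}$ whose points have norm at
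least $\alpha$. It is a Lipschitz image of the product of a cube and
a sphere, of total real dimension $K+2KL-1\leq2p-1$. It can therefore
be covered by $O(\zeta^{-(2p-1)})$ balls of radius $\zeta$ centered
in $\Sigma$.

We use the generic projection argument of \cite{SYC91}. Let
$\mathbf{S}$ be a $p\times ML$ standard complex Gaussian matrix, and
fix $B>0$. If $\|\mathbf{S}\|\leq B$ and $\mathbf{S}$ vanishes at a
point of $\Sigma$, then it maps one of the centers into the ball of
radius $B\zeta$. For each center this has probability
$O(\zeta^{2p})$. Taking a union bound, and letting $\zeta\to0$ and
then $B\to\infty$, we see that almost every $\mathbf{S}$ has no zero
on $\Sigma$.

Such a matrix is bounded below on $\Sigma$, and remains so for all
nearby elements of $\mathcal{G}^L$. By compactness, finitely many
matrices serve all of $\mathcal{G}^L$ with a common lower bound
$\alpha'>0$. For $\omega\in[0,2\pi/L)$, let $\mathbf{S}(\omega)$ be
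the first of them that has lower bound at least $\alpha'$ for
$\mathbf{D}_l=\mathbf{G}(\omega+2\pi l/L)$. This choice is bounded
and measurable.

Let the entries of row $\ell$ of $\mathbf{S}(\omega)$ be the values
of $S_\ell^*$ at the $ML$ frequencies $\omega_m+2\pi l/L$, and sample
all $p$ channels on $L\ZZ$. If $\mathbf{x}(\omega)$ lists the values
of $X$ at these frequencies, the energy of the samples is
\[
\frac1{2\pi L}\int_0^{2\pi/L}
\|\mathbf{S}(\omega)\mathbf{x}(\omega)\|^2d\omega.
\]
For a signal $\bd=\mathbf{Y}(\bt)\bu$ this is at least
$(\alpha')^2\|\bu\|^2/L$. Since $\mathbf{Y}$ is bounded on $[0,1]^K$,
\eqref{eq:known} holds. The rate is $p/L=K+K/L$.
\end{IEEEproof}

For some pulses that violate \eqref{eq:G}, the rate $K/T$ itself is
attained.

\begin{example}
Let $g$ be a rectangular pulse of irrational width $\beta>1/K$, and
let $M=2K$. The zeros of $G$ are the nonzero multiples of
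$2\pi/\beta$. Every band of length $4\pi K$ contains one, so
\eqref{eq:G} fails for all $\gamma$.

However, for each $\omega\in[0,2\pi]$ at most one of the $2K$ values
$G(\omega_m)$ vanishes. By compactness, we can measurably choose a
run of $K$ consecutive indices, starting at $m_0(\omega)$, on which
$|G(\omega_m)|$ exceeds a fixed positive constant. For $0\leq i<K$,
let $S_i^*(\omega_m)=1/G(\omega_m)$ if $m=m_0(\omega)+i$ and zero
otherwise, and sample on $\ZZ$. These channels deliver $K$
consecutive entries of $\bd(\omega)$. Proposition~\ref{prop:H},
applied forward with nodes $z_k$ and backward with nodes $z_k^{-1}$,
bounds the other entries in terms of these. Thus \eqref{eq:known}
holds, and Propositions~\ref{prop:zero} and \ref{prop:transfer} give
a stable system of rate $K/T$.
\end{example}

\subsection{Excess rate and noise amplification}

The quantity $\sigma$ in \eqref{eq:sigma} can be very small. We now
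show that a small excess rate, spent on random filters, gives each
signal an explicit condition number with high probability.

\begin{thm}\label{thm:excess}
Assume \eqref{eq:G} with $M=2K$. Let $0<\theta\leq1$ and $\delta>0$,
and put
\[
\chi_1=11(1+\kappa)\theta^{-1/2},\qquad\chi_2=132\,\theta^{-3/2}.
\]
For $i=1,2$ there is a random sampling system of rate at most
$(1+\theta)K/T$ with the following property. For each $\bd\in\cU$,
with probability at least $1-\delta$, the system is stable on all of
$\cU$ and $\chi(\bd)\leq\chi_i$.
\end{thm}

By Theorem~\ref{thm:lower}, the exponent of $\theta$ in $\chi_1$
cannot be improved. This bound is achieved by the convex estimate
\eqref{eq:LS}. The bound $\chi_2$ does not depend on $K$.

\begin{IEEEproof}
Let $L$ be a large integer and $q=\lfloor\theta KL\rfloor$. A matrix
$\Xi$ acts on a vector sequence by multiplying each block of $L$
consecutive terms, and this operator has the same norm as the matrix.
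Row $\ell$ is realized by one channel sampled on $L\ZZ$, with
\[
S_\ell^*(\omega_m)=\frac1{G(\omega_m)}
\sum_{n=0}^{L-1}\Xi_{\ell,(n,m)}e^{j\omega n}.
\]
We call an event likely if its probability tends to one as
$L\to\infty$, uniformly in $\bd$. We use two facts about matrices
with independent standard complex Gaussian entries.

First, if the size is $n_1\times n_2$ with $n_i/n\to\alpha_i>0$, then
the largest and smallest singular values, divided by $\sqrt n$,
converge in probability to $\sqrt{\alpha_1}+\sqrt{\alpha_2}$ and
$|\sqrt{\alpha_1}-\sqrt{\alpha_2}|$ \cite[Ch.~5]{BS10}.

Second, if $\Xi$ has $q$ rows, then on any fixed space of sequences
of dimension at most $K^2$,
\begin{equation}\label{eq:ose}
\|\Xi\bff\|^2\geq\tfrac q2\|\bff\|^2
\end{equation}
holds with probability at least $1-4K^4/q$. To verify this, let
$\bff,\bff'$ be unit vectors with blocks $\bff_n,\bff'_n$, and put
$\mathbf{Z}=\sum_n\bff_n(\bff'_n)^H$. Each row $\xi$ contributes an
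independent term $\xi\mathbf{Z}\xi^H$ to
$\langle\Xi\bff,\Xi\bff'\rangle$. Its mean is
$\langle\bff,\bff'\rangle$ and its variance is
$\|\mathbf{Z}\|_F^2\leq1$. So the Gram matrix of the images of an
orthonormal basis under $\Xi/\sqrt q$ differs from the identity by a
matrix of expected squared Frobenius norm at most $K^4/q$. Markov's
inequality gives \eqref{eq:ose}.

\emph{The first system.} We keep the main channels, and let $\Psi$
consist of two parts acting on $\bv$. One is the channel of
Proposition~\ref{prop:zero}, scaled to norm $1/2$. The other is
$\Xi/(3\sqrt{KL})$, where $\Xi$ is a $q\times KL$ standard Gaussian
matrix. Then $\Psi$ is injective. It is likely that the second part
has norm at most $3/4$, in which case $\|\Psi\|\leq1$ and
$\|\Phi\|=1$. By \eqref{eq:ose} on $\cW^K$, it is also likely that
$\sigma^2\geq q/(18KL)\geq\theta/25$. Proposition~\ref{prop:noise}
gives stability, and
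\[
\chi(\bd)\leq(1+\kappa)(1+10\theta^{-1/2})\leq\chi_1.
\]

\emph{The second system.} We apply to $\bd$ a $(KL+q)\times2KL$
Gaussian matrix $\Xi$ whose entries have variance $1/(KL)$. We add
the channel of Proposition~\ref{prop:zero} on all of $\cF$, scaled to
norm $1/2$. It is likely that $\|\Xi\|\leq2.9$, and then
$\|\Phi\|\leq3$.

Fix a $K$-dimensional subspace $E\subset\CC^{2K}$ and put
$\mathcal{Z}_E=\cA_E+\cW^{2K}$. Each $\bh\in\mathcal{Z}_E$ is an
orthogonal sum $\bff_1+\bff_2$, where $\bff_1\in\cA_E$ and $\bff_2$
lies in $\cA_{E^\perp}\cap\cW^{2K}$, a space of dimension at most
$K^2$. The restrictions $\Xi_1$ and $\Xi_2$ of $\Xi$ to $E^L$ and
$(E^\perp)^L$ are independent Gaussian matrices. Since
$\sqrt{1+\theta}-1>\theta/3$, it is likely that the smallest singular
value of $\Xi_1$ is at least $\theta/3$.

Now project each output block onto the orthogonal complement of the
range of $\Xi_1$. This removes $\bff_1$ and, conditionally on
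$\Xi_1$, turns $\Xi_2$ into a Gaussian matrix with $q$ rows. By
\eqref{eq:ose} it is likely that, for all $\bh\in\mathcal{Z}_E$,
\begin{align*}
\|\bff_2\|&\leq2\theta^{-1/2}\|\Xi\bh\|,\\
\|\bff_1\|&\leq\frac3\theta\big(\|\Xi\bh\|+3\|\bff_2\|\big)
\leq21\theta^{-3/2}\|\Xi\bh\|.
\end{align*}
Thus $\|\Xi\bh\|\geq\theta^{3/2}\|\bh\|/22$ on $\mathcal{Z}_E$.

By compactness there is a finite list of subspaces $E$, independent
of $L$ and $\bd$, such that every $K$-dimensional subspace equals
$\mathbf{U}E$ for some $E$ in the list and some unitary $\mathbf{U}$
with $\|\mathbf{U}-\bI\|\leq\theta^{3/2}/132$. It is likely that the
last bound holds for the whole list. Since
$\mathcal{Z}_{\mathbf{U}E}=\mathbf{U}\mathcal{Z}_E$ and
$\|\Xi\|\leq3$, we obtain
\[
\|\Xi\bh\|\geq\theta^{3/2}\|\bh\|/44
\quad\text{on }\mathcal{Z}_E,\text{ for every }E.
\]
Every difference $\bd'-\bd$ with $\bd'\in\cU$ lies in one of these
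spaces, so $\chi(\bd)\leq\chi_2$. The spaces also cover $\cU$, so
Proposition~\ref{prop:transfer} gives stability on all of $\cU$.
\end{IEEEproof}

\section{Related Sampling Problems}\label{sec:related}

\subsection{Unions of subspaces}

Our results are consistent with the lower bound of \cite{LD08}. For
$M=2K$, every element of $\cH^{2K}$ is a difference of two signals.
A system that repeats every $L$ periods, with $p<2KL$ samples in each
repetition, acts at each frequency as a $p\times2KL$ matrix. It has
an infinite-dimensional kernel, and no fixed finite set of additional
linear measurements can restore uniqueness. This is why our auxiliary
set is infinite and aperiodic, although each signal uses only
finitely many of its points.

For multiband signals with unknown support, Mishali and Eldar
\cite{ME09} proved that uniform stability requires twice the Landau
rate, capped at the Nyquist rate. Part 2) of Theorem~\ref{thm:lower}
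is the analogue for unknown delays. In that setting, rates near the
Landau rate suffice for almost all signals \cite{FB96}, and a recent
adaptive architecture reaches twice the Landau rate by first locating
the bands \cite{XW26}. Theorem~\ref{thm:main} has no exceptional
signals and uses no feedback to the sampler.

\subsection{Sparse shift-invariant models}

In the model of \cite{E09}, the shifts of $M$ known generators form a
Riesz sequence, and an unknown set of $K$ generators is active. The
rate guaranteed there for all signals is $2K/T$.
Proposition~\ref{prop:transfer} lowers it to $K/T$ as well. Let $Q$
be the synthesis operator into $L_2(\mathbb{R})$, which is injective.
For $\Phi_0$, combine the biorthogonal filters by a $K\times M$
Vandermonde matrix with distinct nodes. Any $K$ columns are
independent, so \eqref{eq:known} holds. For $\Psi$, use the sampling
set of Section~\ref{sub:aux} and the filter
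$\min(|\hat s|,1)/(1+|\omega|)$ on the whole frequency axis. This
channel is bounded by \eqref{eq:sob}, and injective by the argument
following Proposition~\ref{prop:NO}.

\subsection{Low-rank recovery and inverse problems}

Learning a subspace from one set of measurements, and solving for the
remaining coefficients from another, is familiar from low-rank matrix
recovery \cite{WZ15}. Correlated signal ensembles on a finite window
were sampled by low-rank methods in \cite{AR15}. Those works use
random designs in finite dimension. Inequality \eqref{eq:ose} is a
subspace embedding in the sense of \cite{S06}.

The passage from injectivity to Lipschitz stability is well known for
finite-dimensional unknowns \cite{AS22}, and the compactness step in
Proposition~\ref{prop:transfer} is in the spirit of Peetre's lemma.
In our problem each subspace is infinite-dimensional. What is
finite-dimensional is the span of the residuals of one fixed signal
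with respect to all the subspaces.

\section{Application}\label{sec:app}

A transmission usually has a starting time, which may be unknown to
the receiver. In this case the auxiliary channel can be replaced by a
narrow guard band.

\begin{prop}
Assume \eqref{eq:G} and let $0<\epsilon\leq1$. Pass $x$ through the
ideal filter with passband $[2\pi\gamma,2\pi(\gamma+K+\epsilon))$,
and sample uniformly at rate $(K+\epsilon)/T$. If the gains vanish
for all sufficiently negative $n$, then ESPRIT recovers the active
delays exactly, and the gains follow by linear filtering.
\end{prop}

\begin{IEEEproof}
The samples determine $\bu$, and also $d_K$ on
$\Omega=[0,2\pi\epsilon)$. We claim that the active $b_k$ are
linearly independent on $\Omega$. Suppose that $\sum_k\alpha_kb_k=0$
there. Let $\phi$ be the indicator of an interval so short that its
translates by the numbers $t_k+n$ are disjoint. The function
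\[
y(t)=\sum_{k,n}\alpha_ka_k[n]\phi(t-t_k-n)
\]
is in $L_2$ and vanishes on a half-line. Its Fourier transform
vanishes on $2\pi\gamma+\Omega$. By the boundary uniqueness theorem
for the Hardy space $H^2$, we have $y=0$. Hence $\alpha_k=0$ for
every active path.

The Gram matrix of $d_0,\ldots,d_K$ in $L_2(\Omega)$ therefore has
the same range as $\mathbf{N}$. The delays follow as in
Section~\ref{sub:esprit}, and the gains are then obtained from $\bu$.
\end{IEEEproof}

This covers, for example, a data burst sent through a static
multipath channel, where all gain sequences are proportional.

\section{Conclusion}

We studied the rate needed to identify a multipath medium from a
stream of pulses with time-varying gains. Under the pulse condition
of \cite{GE10}, every signal can be recovered stably at rate $K/T$,
the same rate as for known delays, and no lower rate suffices. The
rate $2K/T$ is the threshold for a stability constant common to all
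signals. For general pulses, stable recovery is either impossible or
possible at rates arbitrarily close to $K/T$.

These results concern ideal filters of unrestricted length, and we
have not analyzed their truncation. We also leave open whether the
rate $K/T$ itself is attained for every pulse that satisfies the
equivalent conditions of Theorem~\ref{thm:pulse}, and whether a noise
amplification of order $\theta^{-1/2}$ is possible with a constant
independent of $K$.

\begin{thebibliography}{99}

\bibitem{BSK85}
A.~Bruckstein, T.~J. Shan, and T.~Kailath, ``The resolution of
overlapping echos,'' \emph{IEEE Trans. Acoust., Speech, Signal
Process.}, vol.~33, no.~6, pp. 1357--1367, 1985.

\bibitem{RK89}
R.~Roy and T.~Kailath, ``ESPRIT-estimation of signal parameters via
rotational invariance techniques,'' \emph{IEEE Trans. Acoust.,
Speech, Signal Process.}, vol.~37, no.~7, pp. 984--995, 1989.

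\bibitem{GE10}
K.~Gedalyahu and Y.~C. Eldar, ``Time delay estimation from low rate
samples: A union of subspaces approach,'' \emph{IEEE Trans. Signal
Process.}, vol.~58, no.~6, 2010, arXiv:0905.2429.

\bibitem{LD08}
Y.~M. Lu and M.~N. Do, ``A theory for sampling signals from a union
of subspaces,'' \emph{IEEE Trans. Signal Process.}, vol.~56, no.~6,
pp. 2334--2345, 2008.

\bibitem{GTE11}
K.~Gedalyahu, R.~Tur, and Y.~C. Eldar, ``Multichannel sampling of
pulse streams at the rate of innovation,'' \emph{IEEE Trans. Signal
Process.}, vol.~59, no.~4, 2011, arXiv:1004.5070.

\bibitem{BME12}
Z.~Ben-Haim, T.~Michaeli, and Y.~C. Eldar, ``Performance bounds and
design criteria for estimating finite rate of innovation signals,''
\emph{IEEE Trans. Inf. Theory}, vol.~58, no.~8, 2012,
arXiv:1009.2221.

\bibitem{LZGL22}
W.~Li, Z.~Zhu, W.~Gao, and W.~Liao, ``Stability and super-resolution
of MUSIC and ESPRIT for multi-snapshot spectral estimation,''
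\emph{IEEE Trans. Signal Process.}, vol.~70, pp. 4555--4570, 2022.

\bibitem{HL26}
W.~Huang and P.~Liu, ``Stability analysis of single- and
multi-snapshot ESPRIT,'' arXiv:2611.13633, 2026.

\bibitem{L64}
H.~J. Landau, ``A sparse regular sequence of exponentials closed on
large sets,'' \emph{Bull. Amer. Math. Soc.}, vol.~70, pp. 566--569,
1964.

\bibitem{O97}
A.~Olevskii, ``Completeness in $L^2(\mathbb{R})$ of almost integer
translates,'' \emph{C. R. Acad. Sci. Paris, S\'er. I}, vol.~324,
no.~9, pp. 987--991, 1997.

\bibitem{NO09}
S.~Nitzan and A.~Olevskii, ``Quasi-frames of translates,''
\emph{C. R. Math.}, vol.~347, no.~13--14, pp. 739--742, 2009.

\bibitem{LT25}
N.~Lev and A.~Tselishchev, ``Completeness of sparse, almost integer
and finite local complexity sequences of translates in
$L^p(\mathbb{R})$,'' arXiv:2502.10041.

\bibitem{U01}
A.~Ulanovskii, ``On Landau's phenomenon in $\mathbb{R}^n$,''
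\emph{Math. Scand.}, vol.~88, 2001.

\bibitem{OU04}
A.~Olevskii and A.~Ulanovskii, ``Almost integer translates. Do nice
generators exist?'' \emph{J. Fourier Anal. Appl.}, vol.~10, 2004.

\bibitem{SWK85}
T.-J. Shan, M.~Wax, and T.~Kailath, ``On spatial smoothing for
direction-of-arrival estimation of coherent signals,'' \emph{IEEE
Trans. Acoust., Speech, Signal Process.}, vol.~33, no.~4, pp.
806--811, 1985.

\bibitem{L67}
H.~J. Landau, ``Necessary density conditions for sampling and
interpolation of certain entire functions,'' \emph{Acta Math.},
vol.~117, pp. 37--52, 1967.

\bibitem{SYC91}
T.~Sauer, J.~A. Yorke, and M.~Casdagli, ``Embedology,''
\emph{J. Stat. Phys.}, vol.~65, pp. 579--616, 1991.

\bibitem{BS10}
Z.~Bai and J.~W. Silverstein, \emph{Spectral Analysis of Large
Dimensional Random Matrices}, 2nd~ed. New York: Springer, 2010.

\bibitem{ME09}
M.~Mishali and Y.~C. Eldar, ``Blind multiband signal reconstruction:
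Compressed sensing for analog signals,'' \emph{IEEE Trans. Signal
Process.}, vol.~57, pp. 993--1009, 2009.

\bibitem{FB96}
P.~Feng and Y.~Bresler, ``Spectrum-blind minimum-rate sampling and
reconstruction of multiband signals,'' in \emph{Proc. IEEE ICASSP},
1996.

\bibitem{XW26}
D.~Xiao and J.~Wang, ``Sub-Nyquist sampling for reaching theoretical
minimal sampling rate boundary,'' arXiv:2604.24434, 2026.

\bibitem{E09}
Y.~C. Eldar, ``Compressed sensing of analog signals in
shift-invariant spaces,'' \emph{IEEE Trans. Signal Process.},
vol.~57, no.~8, pp. 2986--2997, 2009.

\bibitem{WZ15}
A.~Wagner and O.~Zuk, ``Low-rank matrix recovery from row-and-column
affine measurements,'' arXiv:1505.06292, 2015.

\bibitem{AR15}
A.~Ahmed and J.~Romberg, ``Compressive sampling of ensembles of
correlated signals,'' arXiv:1501.06654, 2015.

\bibitem{S06}
T.~Sarl\'os, ``Improved approximation algorithms for large matrices
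via random projections,'' in \emph{Proc. IEEE FOCS}, 2006.

\bibitem{AS22}
G.~S. Alberti and M.~Santacesaria, ``Infinite-dimensional inverse
problems with finite measurements,'' arXiv:1906.10028, 2019.

\end{thebibliography}

\end{document}
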